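# Dispersive shock waves of arbitrary strength in a first-order continuum model of the granular crystal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Whitham modulation equations of the non-regularized first-order model that Yang, Biondini, Chong and Kevrekidis proposed for granular chains. For every contact exponent $p>1$, we prove that these equations are strictly hyperbolic at all positive right-moving periodic waves, whatever their amplitude, and that the middle characteristic field is genuinely nonlinear. We then prove that they possess a dispersive shock wave (DSW) for every downward jump in strain, including a jump to zero precompression. In that case the front is a train of touching compactons, with an explicit wavenumber and explicit two-sided bounds on its speed and amplitude. The bounds also show that the DSW fitting formulas for this model are incorrect for strong shocks.

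## 1 Introduction

A chain of elastic beads transmits force through power-law contacts, with exponent $p=3/2$ for spheres. Such granular crystals support solitary waves, breathers and DSWs, and their nonlinearity can be tuned by a static precompression [1, 2]. Without precompression the speed of sound vanishes. In this *sonic vacuum*, methods that linearize about the state ahead of a wave cannot be used.

Following Gurevich and Pitaevskii, a DSW is described by a self-similar solution of the Whitham equations that joins harmonic waves at one edge to solitary waves at the other [3, 4, 5]. For the Korteweg–de Vries equation, the modulation system is strictly hyperbolic and genuinely nonlinear [6], and this solution is explicit. For non-integrable equations, one usually assumes that the solution exists and predicts its edges by El's fitting method [7].

Yang, Biondini, Chong and Kevrekidis [8] applied this program to two unidirectional models of the granular chain (see also [9, 10] for other continuum descriptions). They derived the modulation equations and the fitting formulas, and found good agreement with lattice simulations. They left strict hyperbolicity and genuine nonlinearity as their most pressing open question about DSWs. At zero precompression, where fitting does not apply, their results were numerical.

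Related rigorous work has concentrated on the edges. Benzoni-Gavage, Mietka and Rodrigues [11] analyzed the characteristics of a large class of Hamiltonian modulation systems near the harmonic and solitary limits, and identified the validity of fitting as a key problem. For a regularized Boussinesq model of a lattice, Hoefer and Vainchtein [12] examined hyperbolicity and genuine nonlinearity analytically in those limits and numerically elsewhere. Congy et al. [13] showed that a fitting-based description of solitary waves on a mean flow is only approximate for the Serre–Green–Naghdi equations.

Here we treat the non-regularized model of [8] at all amplitudes and for all $p>1$. Theorem 1 establishes strict hyperbolicity, and genuine nonlinearity of the field that carries the DSW. Theorem 2 constructs a DSW for every jump, with or without precompression, and bounds its leading edge. For spheres without precompression, the front travels at between $0.80$ and $0.96$ times the sound speed behind the shock, whereas the fitted speed tends to zero. The main tool is a Stieltjes representation that turns the required inequalities into sums of squares. All results concern the modulation equations. We do not prove that solutions of the PDE or of the lattice converge to them.

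## 2 The first-order continuum model

### 2.1 The granular lattice and its unidirectional approximation

The strains in the chain obey $\ddot r_n=r_{n+1}^p-2r_n^p+r_{n-1}^p$. With $X=\epsilon n$ and $T=\epsilon t$, the non-regularized model of [8] is

$$
r_T+\frac{2\sqrt p}{p+1}\big(r^{\frac{p+1}2}\big)_X+\frac{\sqrt p\,\epsilon^2}{12(p+1)}\big(r^{\frac{p+1}2}\big)_{XXX}=0 .
$$

Set $m=(p+1)/2$ and $q=1/m\in(0,1)$. In the variables $x=\sqrt{24}\,X/\epsilon$ and $t'=\sqrt{24p}\,T/(m\epsilon)$, with the prime dropped, this becomes

$$
r_t+v_x+v_{xxx}=0,\qquad v=r^m. \tag{2.1}
$$

This is the $K(m,m)$ equation of Rosenau and Hyman [14]. Its sound speed is $c_0(r)=mr^{m-1}$, and its linear dispersion relation is $\omega=c_0(r)k(1-k^2)$. Lattice wavenumbers equal $\sqrt{24}\,k$, and ratios of speeds are the same in both sets of units. The equation is invariant under $r\mapsto Ar$, $t\mapsto A^{1-m}t$ for $A>0$.

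### 2.2 DSW fitting and its limitations

Consider Riemann data equal to $r^-$ on the left and $r^+<r^-$ on the right. The fitted trailing wavenumber and leading speed obtained in [8] are

$$
(k^-_{\rm fit})^2=1-\Big(\frac{r^+}{r^-}\Big)^{\frac{p-1}3},\qquad
s^+_{\rm fit}=c_0(r^-)\Big(\frac{r^+}{r^-}\Big)^{\frac{p-1}6}. \tag{2.2}
$$

They presuppose that the DSW exists, and they degenerate as $r^+\to0$. We return to them in Section 5.5.

## 3 Periodic traveling wave solutions

### 3.1 Periodic waves and their limits

Let $g(v)=v^q$ and $G(v)=v^{1+q}/(1+q)$. A traveling wave of speed $c>0$ satisfies, with $\sigma=1/c$,

$$
\sigma(v+v'')-g(v)=\frac a2,\qquad \sigma v'^2=P(v):=b+av-\sigma v^2+2G(v). \tag{3.1}
$$

Let $\mathcal D$ be the open set of parameters $y=(\sigma,a,b)$, $\sigma>0$, for which $P$ has simple zeros $0<v_1<v_2$ and is positive between them. Since $P'''<0$, there is at most one such pair. Thus $\mathcal D$ parametrizes the positive right-moving periodic waves. We write $L=2\pi/k$ for the wavelength and use a bar for the average over a period.

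In terms of the second divided difference of $G$,

$$
\begin{aligned}
P(v)&=\sigma(v-v_1)(v_2-v)\,(1-\theta(v)),\\
\theta(v)&=2c\,G[v_1,v_2,v]=\frac{2c\sin\pi q}{\pi(1+q)}\int_0^\infty\frac{u^{1+q}\,du}{(u+v_1)(u+v_2)(u+v)} .
\end{aligned} \tag{3.2}
$$

The integral follows from $v^{q-1}=\pi^{-1}\sin(\pi q)\int_0^\infty u^{q-1}(u+v)^{-1}du$. Hence $G[v_1,v_2,v]$ is positive and strictly decreasing in each argument, and $cg'(v_2)\le\theta\le cg'(v_1)$ on $[v_1,v_2]$. In the coordinates $(\sigma,v_1,v_2)$, the set $\mathcal D$ is given by $0<v_1<v_2$ and $\theta(v_1)<1$, so it is connected.

Three kinds of boundary points will be needed.

- **Harmonic waves:** $v_1=v_2=w$ and $k^2=1-cg'(w)>0$.
- **Solitary waves:** $0<v_1<v_2$ and $\theta(v_1)=1$. The background is $v_1$, and $k\to0$ in this limit.
- **Compactons** [14]: $a=b=0$. The wave is a train of touching pulses of wavenumber $1-q$,

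$$
r=r_{\max}\cos^{\frac2{m-1}}\Big(\frac{1-q}2(x-ct)\Big),\qquad r_{\max}^{m-1}=\frac{2mc}{m+1}. \tag{3.3}
$$

### 3.2 A Stieltjes representation

Put $h=(v_2-v_1)/2$ and $v=(v_1+v_2)/2+hz$, and define

$$
\rho=(1-\theta)^{-1/2}=1+\psi .
$$

We regard these as functions of $z$, although explicit arguments of $\theta$ will always refer to $v$.

We use the following classical fact [15, Ch. 7]. Suppose that $\varphi\ge0$ on $(\zeta_0,\infty)$, that $\varphi(+\infty)=0$, and that $\varphi$ extends holomorphically to $\mathbb C\setminus(-\infty,\zeta_0]$ with $\operatorname{Im}\varphi\le0$ in the upper half-plane. Then $\varphi(z)=\int(z-\zeta)^{-1}d\omega(\zeta)$ for a nonnegative measure $\omega$ on $(-\infty,\zeta_0]$. When $\zeta_0<-1$, we call $\varphi$ a Stieltjes function.

By (3.2), $\theta$ is a Stieltjes function, and $\theta<1$ to the right of some $\zeta_0<-1$. The criterion then shows that $\psi$ and $\theta/(1-s\theta)$, $0\le s\le1$, are also Stieltjes functions. With $z=-\cos\phi$, we can therefore write

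$$
\psi=\int Q_\zeta\,d\nu(\zeta),\qquad
Q_\zeta=\frac{\sqrt{\zeta^2-1}}{z-\zeta}=1+2\sum_{j\ge1}\big(|\zeta|-\sqrt{\zeta^2-1}\big)^j\cos j\phi. \tag{3.4}
$$

The nonnegative measure $\nu$ has finite mass $\nu_0>0$. Its support is infinite because $\theta$ is not rational.

For $\varphi$ analytic near $[-1,1]$, define the finite-part integrals

$$
I_j(\varphi)=\mathrm{f.p.}\int_{-1}^1\varphi\,(1-z^2)^{1/2-j}dz,\qquad J=-\tfrac12I_2 .
$$

Each $I_j$ is half of a contour integral around $[-1,1]$. Integration by parts gives

$$
J(\varphi)=\frac12\int_{-1}^1\varphi''\sqrt{1-z^2}\,dz,\qquad
I_3(\varphi)=\frac19\int_{-1}^1\varphi''''\,(1-z^2)^{3/2}dz. \tag{3.5}
$$

It follows that $J(\cos j\phi)$ equals $\pi j/2$ for even $j$ and $0$ for odd $j$. In particular, $J(Q_\zeta)=\pi/(2(\zeta^2-1))$. Moreover,

$$
L=2I_1(\rho)=2\pi(1+\nu_0),\qquad\text{so that}\quad 0<k<1 .
$$

For a real quadratic $e=e_0+e_1z+e_2z^2$, let $S(e)=e_0e_2-e_1^2/4$. Let $\mathcal E$ be the plane spanned by $(1+z)^2$ and $(1-z)^2$. The following inequality is proved in the Appendix.

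**Lemma 1.** *Let $\zeta_1,\zeta_2,\zeta_3\in[-\infty,-1)$, with $Q_{-\infty}=1$. Then*

$$
J(e^2Q_{\zeta_1}Q_{\zeta_2}Q_{\zeta_3})\ge\pi S(e)
$$

*for every real quadratic $e$. If $e\in\mathcal E$, the left side is also nonnegative.*

## 4 Conservation laws and Whitham modulation equations

### 4.1 The modulation system in action form

Equation (2.1) conserves $r$, with flux $v+v_{xx}$. It also conserves $\eta=r^{m+1}/(m+1)$, with flux $f=v^2/2+vv_{xx}-v_x^2/2$. The modulation system of [8] is

$$
k_t+(ck)_x=0,\qquad \bar r_t+\bar v_x=0,\qquad \bar\eta_t+\bar f_x=0. \tag{4.1}
$$

By (3.1), the densities and fluxes are related by

$$
\bar r=\sigma\bar v-a/2,\qquad \bar\eta=\sigma\bar f+b/2. \tag{4.2}
$$

Following the action formulation of modulation theory [3, 11], we introduce

$$
F(y)=2\sigma^{3/2}\int_{v_1}^{v_2}\sqrt P\,dv .
$$

Since $\bar f=\frac12\overline{v^2}-\frac32\overline{v'^2}$, its gradient is

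$$
(F_\sigma,F_a,F_b)=\sigma L\,(-\bar f,\ \bar v/2,\ 1/2).
$$

Using (4.2), we find that (4.1) is equivalent to

$$
(\partial_x+\sigma\partial_t)(F_\sigma,F_a,F_b)=\sigma L\,(b_t/2,\ a_t/4,\ \sigma_t/2). \tag{4.3}
$$

We identify a tangent vector $\dot y$ with the corresponding variation of $P$,

$$
E(v)=\dot b+\dot av-\dot\sigma v^2=E_0+E_1v+E_2v^2 .
$$

The form $S(E)=E_0E_2-E_1^2/4$ has signature $(+,-,-)$. If $S(E)>0$, then $E$ has no real zero. We use the same symbol for a quadratic form and its polarization.

Let $F''$ be the Hessian of $F$, and let $M=F''+LS$. Then (4.3) reads

$$
M(y_t+cy_x,\cdot)=cL\,S(y_x,\cdot).
$$

An eigenvector $M(E,\cdot)=\mu S(E,\cdot)$ with $\mu\ne0$ therefore has the characteristic speed

$$
V=c\,(1-L/\mu). \tag{4.4}
$$

**Theorem 1.** *For every $p>1$, the system (4.1) is strictly hyperbolic on all of $\mathcal D$. Its characteristic speeds satisfy*

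$$
V_1<c\,\frac{1-3k^2}{1-k^2}<V_2<c<V_3 .
$$

*The second field is genuinely nonlinear. Its eigenvector $E$ can be chosen positive on $\mathbb R$, and then $V_2$ has positive derivative in the direction $E$.*

### 4.2 Strict hyperbolicity

Write $E=\sigma h^2e(z)$. Then $S(E)=\sigma^2h^2S(e)$ and

$$
F(y+sE)=2\sigma^2h^2(1-se_2)^{3/2}\int\sqrt{(1-z^2)\rho^{-2}+se}\;dz. \tag{4.5}
$$

We drop the common factor $\sigma^2h^2$ from all forms. Writing (4.5) as a contour integral and differentiating twice gives

$$
F''(e)=J(e^2\rho^3)-3e_2I_1(e\rho)+\tfrac32e_2^2I_0(1/\rho).
$$

Now substitute $\rho=1+\psi$ and $1/\rho=1-\psi+\psi^2/\rho$. The terms free of $\psi$ sum to $-2\pi S(e)$. The terms linear in $\psi$ sum to $3J(\ell^2\psi)$, where

$$
\ell=e+e_2(1-z^2)
$$

is affine. Since $\ell^2Q_\zeta-\ell(\zeta)^2Q_\zeta$ is affine, and $J$ annihilates affine functions, we obtain

$$
F''(e)=-2\pi S(e)+\frac{3\pi}2\int\frac{\ell(\zeta)^2}{\zeta^2-1}\,d\nu+J\big(e^2(3\psi^2+\psi^3)\big)+\gamma e_2^2, \tag{4.6}
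$$

where $\gamma=\frac32I_0(\psi^2/\rho)>0$.

**A positive definite combination.** By (3.4) and Lemma 1, the third term in (4.6) is at least $\pi(3\nu_0^2+\nu_0^3)S(e)$. Define

$$
\mu_*=\pi(k^{-3}-k^{-1})>0,\qquad N=M-\mu_*S .
$$

Because $\mu_*-L=\pi(-2+3\nu_0^2+\nu_0^3)$, we have

$$
N(e)\ge\frac{3\pi}2\int\frac{\ell(\zeta)^2}{\zeta^2-1}\,d\nu+\gamma e_2^2. \tag{4.7}
$$

If the right side vanishes, then $e_2=0$ and $e=\ell$ vanishes on an infinite set. Hence $N$ is positive definite.

We can therefore diagonalize $N$ and $S$ simultaneously. This gives three independent eigenvectors of $M$ relative to $S$. One has $S>0$ and eigenvalue $\mu_2>\mu_*$. The other two have $S<0$ and eigenvalues $\mu_3\le\mu_1<\mu_*$. Also,

$$
\kappa:=\mu_2-\mu_*=\min_{S(e)>0}\frac{N(e)}{S(e)}. \tag{4.8}
$$

**The signature of $M$.** Adding $LS$ to (4.6) gives

$$
M(e)=\int\Big[\frac{3\pi}2\frac{\ell(\zeta)^2}{\zeta^2-1}+2\pi S(e)\Big]d\nu+J\big(e^2(3\psi^2+\psi^3)\big)+\gamma e_2^2 .
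$$

For $e=1-z^2$, we have $\ell=0$ and $S(e)=-1$. Since $\rho>1$,

$$
M(e)=-2\pi\nu_0-\tfrac12I_0(3\psi^2+\psi^3)+\tfrac32I_0(\psi^2/\rho)<0 .
$$

Next let $e=\alpha_1(1+z)^2+\alpha_3(1-z)^2$ be a nonzero element of $\mathcal E$. With $\tau^2=(\zeta+1)/(\zeta-1)$, the bracket equals

$$
6\pi(\alpha_1^2\tau^2+\alpha_3^2\tau^{-2})-4\pi\alpha_1\alpha_3>0 .
$$

The remaining terms are nonnegative by Lemma 1, so $M$ is positive definite on $\mathcal E$.

Thus $M$ has signature $(+,+,-)$, and exactly one of the two eigenvectors with $S<0$ has $M>0$, while the other has $M<0$. Consequently,

$$
\mu_3<0<\mu_1<\mu_*<\mu_2 .
$$

Since $L/\mu_*=2k^2/(1-k^2)$, formula (4.4) gives the ordering in Theorem 1.

### 4.3 Genuine nonlinearity

From now on, $\mu=\mu_2$ and $\lambda=\mu-L$. The eigenvalue $\mu$ is simple, so its eigenvector $E$, normalized by $E_2=1$, depends smoothly on $y$. It is positive on $\mathbb R$ because $S(E)>0$. A dot denotes the derivative in the direction $E$, so that $\dot\sigma=-1$.

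We have $F''(E,\cdot)=\lambda S(E,\cdot)$. Testing this identity with the constant polynomial gives $(\sigma L)^{\textstyle\cdot}=-\lambda\dot\sigma$. Differentiating it and testing with $E$ gives $\dot\lambda$. Since $V_2=\lambda/(\sigma\mu)$, the results are

$$
\dot L=\mu\,\frac{\dot c}{c},\qquad \dot\lambda=\frac{F'''(E,E,E)}{S(E)},\qquad \dot V_2=\frac{L\dot\lambda}{\sigma\mu^2}. \tag{4.9}
$$

It remains to show that $F'''(E,E,E)>0$.

The third derivative of (4.5) contains a perfect cube:

$$
F'''(e,e,e)=\tfrac34I_3(\chi^3\rho^5),\qquad \chi=e+e_2(1-z^2)(1-\theta).
$$

Here $\chi>0$ on $[-1,1]$. Euler's integral for $(1-\theta)^{-5/2}$ gives

$$
\chi^3\rho^5=\frac8{3\pi}\int_0^1\frac{s^{3/2}}{\sqrt{1-s}}\,H_s^3\,ds,\qquad H_s=\frac{\chi}{1-s\theta}.
$$

We can write

$$
H_s=\ell+U_s\,\frac\theta{1-s\theta},\qquad U_s=se+(1-s)e_2(z^2-1).
$$

The quadratic $U_s$ is positive for $z<-1$, and $\theta/(1-s\theta)$ is a nonzero Stieltjes function. Hence

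$$
H_s''=2\int(z-\zeta)^{-3}d\omega_s(\zeta)
$$

for a nonzero nonnegative measure $\omega_s$ on $(-\infty,-1)$. On $[-1,1]$, where $H_s>0$, this yields

$$
\begin{aligned}
(H_s^3)''''&=3H_s^2H_s''''+24H_sH_s'H_s'''+36H_s'^2H_s''+18H_sH_s''^2\\
&=72\int\Big(H_s'-\frac{H_s}{z-\zeta}\Big)^2\frac{d\omega_s}{(z-\zeta)^3}+18H_sH_s''^2>0 .
\end{aligned}
$$

By (3.5), $F'''(e,e,e)>0$. Thus $\dot\lambda>0$ and $\dot V_2>0$, and Theorem 1 is proved. ∎

## 5 Riemann problems and dispersive shock waves

### 5.1 Simple waves

We call a maximal integral curve of $\dot y=E(y)$ in $\mathcal D$ a *simple-wave curve*. By Theorem 1, it can be parametrized by $x/t=V_2$. It is then a smooth self-similar solution of (4.1) on an interval $s^-<x/t<s^+$.

A *DSW from $r^-$ to $r^+$* is a simple-wave curve with the following end behavior.

- As $x/t\downarrow s^-$, it tends to a harmonic wave on the background $r^-$. We denote the limiting wavenumber by $k^-$.
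- As $x/t\uparrow s^+$, it tends to a wave of speed $s^+$. This is a solitary wave on the background $r^+$ if $r^+>0$, and the compacton train (3.3) if $r^+=0$.

Continue a DSW by the constants $r^\pm$, with wavenumber $k^-$ behind and $0$ ahead. The result is a weak solution of (4.1) on the whole line. When $r^+=0$ it has a jump at the front. This jump satisfies all three Rankine–Hugoniot conditions, because (4.2) with $a=b=0$ makes each flux equal to $c$ times its density. It is a Whitham shock in the sense of [16], realized by a half-infinite train (3.3) continued by zero.

**Theorem 2.** *Let $p>1$ and $r^->r^+\ge0$.*

*(a) There is a DSW from $r^-$ to $r^+$.*

*(b) Across every such DSW, the crests rise, while the troughs, the mean strain and the wavenumber fall. Moreover, $0<k^-<1$, $s^-=c_0(r^-)\big(1-3(k^-)^2\big)$, and*

$$
\frac{(r^-)^m-(r^+)^m}{r^--r^+}<s^+<c_0(r^-). \tag{5.1}
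$$

*(c) If $r^+=0$, the wavenumber tends to $(p-1)/(p+1)$ at the front, and*

$$
\frac2{p+1}<\frac{s^+}{c_0(r^-)}<\frac{4p}{(p+1)^2},\qquad
\frac{2(p+1)}{p+3}<\Big(\frac{r_{\max}}{r^-}\Big)^{\frac{p-1}2}<\frac{4p}{p+3}. \tag{5.2}
$$

*(d) Every sequence of DSWs with $r^-$ fixed and $0<r^+\to0$ has a subsequence along which $k^-$, $s^-$ and $s^+$ converge to the edge values of a DSW from $r^-$ to $0$.*

The proof occupies Sections 5.1–5.4. We begin with the quantities that are monotone along a curve.

**Lemma 2.** *In the forward direction, $P(v)$ increases for each fixed $v$, and so do $c$, $v_2$ and $L$. The quantities $v_1$, $\bar r$ and $\Gamma=c/(1-k^2)$ decrease. All of these are strictly monotone, and*

$$
v_2^{1-q}\le\frac{2\Gamma}{1+q}. \tag{5.3}
$$

*Proof.* The claims for $P$, $c$, $v_1$ and $v_2$ follow from $\dot P=E>0$ and $\dot\sigma=-1$. By (4.9), $\dot L>0$ and

$$
d\log c=\frac{dL}{\mu}<\frac{dL}{\mu_*}=d\log(1-k^2),
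$$

so $\Gamma$ decreases. Since $1/k\le\max\rho$, we have $1-k^2\le\theta(v_1)\le2c\,G[0,0,v_2]$. This is (5.3).

For the mean, rescale the eigenvector so that $e=(z-z_0)^2+\beta$, with $\beta>0$, and put $\Delta=z_0-\bar z$. Let $Z$ be the variation of $\bar v/h$ in this direction, with $h$ held fixed. Differentiating the period average gives

$$
Z=\frac k\pi\,J\big((z-\bar z)\,e\,\rho^3\big).
$$

By (4.2), the variation of $\bar r$ is $\sigma h(Z+\Delta)$. The second equation in (4.1) gives $d\bar v=V_2\,d\bar r$, and therefore

$$
(1-\sigma V_2)(Z+\Delta)=\Delta. \tag{5.4}
$$

Since $\sigma V_2<1$, it suffices to show that $\Delta<0$.

Consider $W=(\bar z-z)\rho$. By (3.4),

$$
W=\bar z+\cos\phi+\int\big[(\bar z-\zeta)Q_\zeta-\sqrt{\zeta^2-1}\,\big]d\nu .
$$

Its constant cosine coefficient vanishes by the definition of $\bar z$. All its other coefficients are positive, and the first exceeds $1$. The cosine coefficients of $\rho$ are also positive, with constant term $1/k$.

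Products preserve nonnegativity of cosine coefficients, and $J(\cos j\phi)\ge0$. Hence

$$
J(W^3)\ge0,\qquad J(W\rho^2)>0,\qquad J(W^2\rho)\ge k^{-1}J(\cos^2\phi)=\frac\pi{2k}.
$$

If $\Delta\ge0$, it follows that

$$
Z=-\frac k\pi\Big[J(W^3)+(\beta+\Delta^2)J(W\rho^2)+2\Delta J(W^2\rho)\Big]<-\Delta .
$$

This contradicts (5.4). ∎

### 5.2 The trailing and leading edges

**Lemma 3.** *The curve through any $y\in\mathcal D$ tends, in the backward direction, to a harmonic wave on a background $v=w^-(y)$, with $0<k^-(y)<1$. In this limit, with $r^-=g(w^-)$,*

$$
\Gamma\to c_0(r^-),\qquad V_2\to c_0(r^-)\big(1-3(k^-)^2\big).
$$

*The functions $w^-$ and $k^-$ are continuous on $\mathcal D$.*

*Proof.* We first show that $\sigma$ stays bounded. Let $e=(z-z_0)^2+\beta$ as above, so that $E=h^2e$ and $S(e)=\beta$. From $N(e,\cdot)=\kappa S(e,\cdot)$ we get $N(e,1)=\kappa/2$ and $N(e)=\kappa\beta$. The Cauchy–Schwarz inequality for $N$ gives $\kappa\le4\beta N(1)$, while (4.7) gives $\kappa\beta\ge\gamma$. Thus

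$$
4\beta^2N(1)\ge\gamma,\qquad N(1)=J(\rho^3).
$$

Suppose that, at some point $y'$ of the curve,

$$
cg'(v_1)\le1-\delta,\qquad \delta\le v_1<v_2\le1/\delta. \tag{5.5}
$$

These inequalities persist backward. With constants $C$ depending only on $\delta$ and $p$, they imply

$$
\psi\ge\theta/2\ge c/C,\qquad \rho\le C,\qquad |\theta_z|\le Cch,\qquad |\theta_{zz}|\le Cch^2 .
$$

Hence $\gamma\ge c^2/C$ and $N(1)\le Cch^2$, so $\beta\ge\sqrt c/(Ch)$.

Let $\Pi=\max_{[v_1,v_2]}P$. Since $\Pi\le\sigma h^2$,

$$
-\frac{d\Pi}{d\sigma}\ge h^2\beta\ge\frac{\sqrt\Pi}{C\sigma}.
$$

Therefore, at all points preceding $y'$,

$$
0\le\log\frac{\sigma}{\sigma(y')}\le C\sqrt{\Pi(y')}. \tag{5.6}
$$

If $\sigma$ were unbounded backward, (5.5) would eventually hold, because the intervals $[v_1,v_2]$ are nested. This would contradict (5.6).

It follows that $(\sigma,v_1,v_2)$ has a backward limit. Let $v_1^0$ be the trough at $y$. At earlier points $P(v_1^0)<0$, so $\theta(v_1^0)<1$ by (3.2). As $\theta$ is strictly decreasing, the limit satisfies $\theta(v_1)<1$. By maximality the limit is not in $\mathcal D$. Hence $v_1=v_2=w^-$ there, and $(k^-)^2=1-cg'(w^-)\in(0,1)$. This also gives the limit of $\Gamma$.

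Near this end, $N(1)\to0$ and $N(z^2)$ is bounded. For every $B>0$, (4.8) gives

$$
\kappa\le\frac{N(z^2+B)}B\le\frac{2N(z^2)}B+2BN(1).
$$

Thus $\kappa\to0$, and (4.4) gives the limit of $V_2$.

Finally, choose $y'$ close to the end, so that $v_2-v_1$ and $\Pi$ are small and (5.5) holds with a fixed $\delta$. Curves through points near $y$ pass near $y'$. Their values of $w^-$ lie between their own $v_1$ and $v_2$, and their limiting values of $\sigma$ are controlled by (5.6). This proves continuity. ∎

**Lemma 4.** *The curve through any $y\in\mathcal D$ has a forward limit, and the limiting trough $w^+(y)\ge0$ is continuous on $\mathcal D$. If $w^+>0$, the limit is a solitary wave. If the limit is a solitary wave or a compacton train, then $\lambda\to\infty$ and $V_2-c\to0$.*

*Proof.* By Lemma 2, the increasing quantities $c<\Gamma$ and $v_2$ are bounded. So $(\sigma,v_1,v_2)$ converges to a point outside $\mathcal D$, with a limiting function $P^+$. If $w^+>0$, this forces $\theta(v_1)\to1$, and the limit is a solitary wave.

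The function $w^+$ is the infimum of $v_1$ along the forward curve. It is therefore upper semicontinuous, and continuous wherever it vanishes. If $w^+>0$, then (3.2) shows that $P^+(w^+-\varepsilon)>0$ for small $\varepsilon>0$. The same inequality holds at a late point of the curve, and hence on nearby curves. It then persists because $P$ increases. The troughs on those curves cannot cross $w^+-\varepsilon$, which proves lower semicontinuity.

For both solitary waves and compactons, $\theta(v_1)\to1$. Equivalently,

$$
\psi|_{z=-1}=\int\sqrt{\frac{\zeta-1}{\zeta+1}}\,d\nu\to\infty. \tag{5.7}
$$

Suppose that the increasing function $\lambda$ stays bounded. Since $\lambda=\pi(-2+3\nu_0^2+\nu_0^3)+\kappa$, both $\nu_0$ and $\kappa$ are bounded. Then (5.7) implies

$$
\int_{\zeta>-1-\varepsilon}\frac{d\nu}{\zeta^2-1}\to\infty\qquad\text{for every }\varepsilon>0 .
$$

Normalize the positive eigenvector by $e_0+e_2=1$, so that $|e_1|\le1$. Then $N(e)=\kappa S(e)$ is bounded, and (4.7) forces $\ell(-1)=e(-1)\to0$. Hence $S(e)=e_2\min e\to0$, and so $N(e)\to0$.

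The coefficient $\gamma$ is bounded below, because $\psi\ge cg'(v_2)/2$. Thus (4.7) gives $e_2\to0$. But then $e_0\to1$ and $e_1\to0$, contradicting $e(-1)\to0$.

We conclude that $\lambda\to\infty$. Finally, $\mu>\max(\lambda,\mu_*)$, and $\mu_*$ grows like $L^3$. So $L/\mu\to0$, and (4.4) gives $V_2-c\to0$. ∎

### 5.3 Precompression case

**Existence.** By Lemmas 3 and 4, the ratio $w^+/w^-$ is a continuous function from the connected set $\mathcal D$ to $[0,1)$.

First take $v_1=1$, $v_2=1+\varepsilon$ and $\sigma=2G[1-\varepsilon,1,1+\varepsilon]$. This point lies in $\mathcal D$ and has $P(1-\varepsilon)=0$. Along the forward curve $P(1-\varepsilon)>0$, so $w^+\ge1-\varepsilon$. Also $w^-<1+\varepsilon$. The ratio therefore takes values arbitrarily close to $1$.

Next, $\Gamma<c_0(r^-)=(w^-)^{1-q}/q$, and (5.3) gives

$$
v_2\le C_qw^-,\qquad C_q=\Big(\frac2{q(1+q)}\Big)^{\frac1{1-q}}. \tag{5.8}
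$$

Hence $w^+/w^-\le C_qv_1/v_2$, which can be made arbitrarily small.

The ratio thus takes every value in $(0,1)$. The scaling symmetry of (2.1) now proves part (a) for $r^+>0$.

**Edge speeds.** The following argument applies to every DSW, including those with $r^+=0$. The monotonicity statements and the trailing-edge statements in (b) follow from Lemmas 2 and 3. The upper bound in (5.1) follows from $c<\Gamma$ and the strict decrease of $\Gamma$ from $c_0(r^-)$.

For the lower bound, put $\xi=x/t$. The second equation in (4.1) gives

$$
\frac d{d\xi}(\bar v-\xi\bar r)=-\bar r .
$$

By (3.1) and (4.2), the quantity $\bar v-\xi\bar r$ tends to $(r^\pm)^m-s^\pm r^\pm$ at the two edges. Integrating across the DSW,

$$
s^+(r^--r^+)-\big[(r^-)^m-(r^+)^m\big]=\int_{s^-}^{s^+}(r^--\bar r)\,d\xi>0 .
$$

This completes part (b).

### 5.4 Zero precompression case

**Existence and convergence.** By scaling, let $r^-=1$. Take any sequence of DSWs with $0<w_n^+\to0$, and let $y_n$ be the point of the $n$th curve at which $v_1=1/2$. We claim that a subsequence of $y_n$ converges in $\mathcal D$.

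At $y_n$ we have $1<v_2\le C_q$ and $\sigma>q$. The limiting function $P_n^+$ has a double zero at $w_n^+$, so $P_n^+\le2G$ on $[w_n^+,\infty)$. Evaluating (3.2) at $v=3/4$ gives

$$
\tfrac1{16}\big(\sigma-g'(1/2)\big)\le P_{y_n}(3/4)\le P_n^+(3/4)\le2G(3/4).
$$

Thus $\sigma$ is bounded. In addition, $P_{y_n}(w_n^+)<0$ implies $\theta(1/4)<1$ for large $n$. Every limit point therefore has $\theta(1/2)<1$, which proves the claim.

Let $y_n\to y_*\in\mathcal D$. By Lemmas 3 and 4, $w^-(y_*)=1$ and $w^+(y_*)=0$, and the values $k_n^-$ and $s_n^-$ converge to those of $y_*$. The forward limit of the curve through $y_*$ has the form

$$
P^+=a^+v-\sigma^+v^2+2G .
$$

Passing to a further subsequence, we also have $P_n^+\to-\hat\sigma v^2+2G$ for some $\hat\sigma>0$.

Fix a point $y'$ ahead of $y_*$, and choose corresponding points $y_n'\to y'$ on the approximating curves. The difference $P_n^+-P_{y_n'}$ is an integral of the polynomials $E$, so it is a quadratic that is positive on all of $\mathbb R$. Let $n\to\infty$, and then let $y'$ tend to the end of its curve. We obtain

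$$
-a^+v+(\sigma^+-\hat\sigma)v^2\ge0\qquad\text{for all }v\in\mathbb R .
$$

Hence $a^+=0$, and the curve through $y_*$ ends in a compacton train. By Lemma 4, it is a DSW from $1$ to $0$. This completes part (a).

Given $\Lambda>0$, Lemma 4 lets us choose $y'$ arbitrarily near the end with $\lambda(y')>\Lambda$. For large $n$, we then have $\mu>\Lambda$ at all points beyond $y_n'$. Regarding $\mu_*$ as a function of $L$, we obtain from (4.9)

$$
0<\log\frac{s_n^+}{c(y_n')}\le\int_{2\pi}^\infty\frac{dL}{\max(\Lambda,\mu_*(L))}.
$$

The right side tends to zero as $\Lambda\to\infty$. Thus $s_n^+\to s^+$, which proves part (d).

**The front.** Consider any DSW with $r^+=0$. Along it, $P(0)=b$ increases to $0$, so $\theta(0)<1$. For $v\in[v_1,v_2]$ and near the front, (3.2) gives

$$
1-\theta(v)>\theta(0)-\theta(v)\ge\frac vC\int_v^{2v}\frac{u^q\,du}{(u+v_1)(u+v_2)(u+v)}\ge\frac{v^q}{C'} .
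$$

Hence $\rho\le C''(1+z)^{-q/2}$. Since $q<1$, dominated convergence applies to $L=2I_1(\rho)$. The wavelength therefore tends to that of (3.3), and

$$
k\to1-q=\frac{p-1}{p+1}.
$$

The strict decrease of $\Gamma$ now gives $s^+<c_0(r^-)\big(1-(1-q)^2\big)$. Together with (5.1), this is the first estimate in (5.2). The second follows from (3.3). Theorem 2 is proved. ∎

### 5.5 Comparison with DSW fitting as the precompression vanishes

By (5.1), every DSW satisfies $s^+>c_0(r^-)/m$. The fitted leading speed (2.2) is therefore strictly smaller than the true one whenever

$$
\frac{r^+}{r^-}\le\Big(\frac2{p+1}\Big)^{\frac6{p-1}} .
$$

Moreover, $s^+_{\rm fit}/s^+\to0$ as $r^+/r^-\to0$.

The fitted trailing edge fails in this limit as well. Formula (2.2) gives $k^-_{\rm fit}\to1$, whereas parts (b) and (d) give $\limsup k^-<1$. Both failures occur even though the modulation system is strictly hyperbolic and its middle field is genuinely nonlinear throughout the DSW.

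For spheres ($p=3/2$), the threshold above is $(4/5)^{12}\approx0.069$. At zero precompression, the front has lattice wavenumber $\sqrt{24}/5$, and

$$
0.8<\frac{s^+}{c_0(r^-)}<0.96,\qquad 1.52<\frac{r_{\max}}{r^-}<3.17 .
$$

## 6 Conclusions and future challenges

For the non-regularized granular model, we have proved the structural properties that its DSW theory had assumed, for every exponent and at every amplitude. We have also constructed DSWs for all jumps. The construction extends to the sonic vacuum, where the solitary edge is replaced by a compacton front of positive speed.

Several questions remain open. We have not proved that the DSW with given end states is unique, although our bounds hold for every one of them. We have not studied genuine nonlinearity of the two outer fields. Theorem 1 cannot extend in full to the regularized model of [8]: for $p=3$ that model is the Benjamin–Bona–Mahony equation, whose short waves of small amplitude are modulationally unstable [17]. Finally, a rigorous passage from the PDE or the lattice to these modulation solutions is still needed.

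## Appendix: Proof of Lemma 1

Set $z=(u^2-1)/(u^2+1)$ and $\tau_i^2=(\zeta_i+1)/(\zeta_i-1)$, with $0<\tau_i\le1$. Write

$$
e=\alpha_1(1+z)^2+\alpha_2(1-z^2)+\alpha_3(1-z)^2 .
$$

Then

$$
Q_{\zeta_i}=\frac{\tau_i(1+u^2)}{u^2+\tau_i^2},\qquad
e=\frac{4(\alpha_1u^4+\alpha_2u^2+\alpha_3)}{(1+u^2)^2},\qquad
S(e)=4\alpha_1\alpha_3-\alpha_2^2 .
$$

From (3.5),

$$
J(\varphi)=\frac14\int_0^\infty\varphi_u\,(u-u^{-1})\,du=-\frac14\,\mathrm{f.p.}\int_0^\infty\varphi\,(1+u^{-2})\,du ,
$$

where the finite part discards the pure powers that diverge at $0$ and $\infty$.

Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the elementary symmetric functions of the $\tau_i$, and let $D=\Sigma_1\Sigma_2-\Sigma_3$. Partial fractions give

$$
\mathrm{f.p.}\int_0^\infty\frac{u^{2j}\,du}{\prod_i(u^2+\tau_i^2)}=\frac{\pi A_j}{2D},
$$

where

$$
A_{-1}=\frac{\Sigma_1^2\Sigma_3-\Sigma_2D}{\Sigma_3^3},\quad A_0=\frac{\Sigma_1}{\Sigma_3},\quad A_1=1,\quad A_2=\Sigma_2,\quad A_3=\Sigma_2^2-\Sigma_1D .
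$$

Denote the left side of Lemma 1 by $J_*$. Then

$$
\begin{aligned}
J_*&=-4\Sigma_3\,\mathrm{f.p.}\int_0^\infty\frac{(\alpha_1u^4+\alpha_2u^2+\alpha_3)^2}{u^2\prod_i(u^2+\tau_i^2)}\,du\\
&=\pi S(e)+2\pi\Big[R-\frac{\Sigma_3}D\Big(\Sigma_2\alpha_1+\alpha_2+\frac{\Sigma_1}{\Sigma_3}\alpha_3\Big)^2\Big],
\end{aligned} \tag{A.1}
$$

with

$$
R=\Sigma_1\Sigma_3\alpha_1^2+\frac12\alpha_2^2+\frac{\Sigma_2}{\Sigma_3^2}\alpha_3^2 .
$$

By the Cauchy–Schwarz inequality, the square in (A.1) is at most

$$
\Big(\frac{\Sigma_2^2}{\Sigma_1\Sigma_3}+2+\frac{\Sigma_1^2}{\Sigma_2}\Big)R .
$$

Let $Y=\Sigma_1\Sigma_2/\Sigma_3$. Newton's inequalities $\Sigma_1^2\ge3\Sigma_2$ and $\Sigma_2^2\ge3\Sigma_1\Sigma_3$ imply $Y\ge9$. They also bound the factor in parentheses by

$$
2+\frac{2Y}3\le Y-1=\frac D{\Sigma_3}.
$$

Hence $J_*\ge\pi S(e)$.

If $e\in\mathcal E$, then $\alpha_2=0$, and the coefficient of $\alpha_1\alpha_3$ in $J_*$ is $-4\pi\Sigma_3/D<0$. Replacing $(\alpha_1,\alpha_3)$ by $(|\alpha_1|,|\alpha_3|)$ therefore cannot increase $J_*$. The first inequality then gives $J_*\ge4\pi|\alpha_1\alpha_3|\ge0$. ∎
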